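# A short proof that the leftmost geodesic rays of hyperbolic random triangulations form a Galton–Watson tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budzinski proved that the leftmost geodesic rays of the planar stochastic hyperbolic triangulation form a Galton–Watson tree with geometric offspring distribution, and that this tree cuts the map into independent strips. We give a short proof, which treats the hyperbolic and critical cases together. The hull of radius $n$ is a stopped sequence of independent slices, biased by a function of its length. A one-line inequality shows that the bias is asymptotically invisible near the root. The geometric law then comes from the memoryless tail of the height of a slice.

## 1. Introduction

### The theorem

Fix $h\in(0,\frac14]$ and put
$$
\lambda=\frac{h}{(1+8h)^{3/2}},\qquad \alpha=8+\frac1h,\qquad m=\frac{1-2h-\sqrt{1-4h}}{2h}\in(0,1],\qquad a(q)=\sum_{j=0}^{q-1}\binom{2j}{j}h^j .
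$$
Loops and multiple edges are allowed. The planar stochastic hyperbolic triangulation $\mathbb T=\mathbb T_\lambda$ was introduced by Curien [4], and in the present setting by Budzinski [2, §1.2]. It is the random rooted, locally finite, one-ended triangulation of the plane such that
$$
\mathbb P(t\subset\mathbb T)=\alpha^{q-1}a(q)\,\lambda^{|t|-1}\tag{1}
$$
for every finite rooted triangulation $t$ with $|t|$ vertices and one simple hole of perimeter $q$. Here $t\subset \mathbb T$ means that $\mathbb T$ is obtained by filling the hole. The critical case $h=\frac14$ is the uniform infinite planar triangulation.

Let $\rho$ be the origin of the root edge. The *root corner* is the corner at $\rho$ immediately to the right of that edge. The *level* of a vertex is its distance from $\rho$.

Two distinct geodesics from $\rho$ to the same vertex differ along simple cycles, each made of one segment of each geodesic. We call these cycles *lenses*. A geodesic from $\rho$ is *leftmost* if the unbounded side of each lens that it forms with another geodesic lies on its left. A *leftmost ray* is an infinite path from $\rho$ whose initial segments are all leftmost geodesics.

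Let $\mathbf T$ be the union of the leftmost rays. It is a plane tree without leaves (see Lemma 2), in which we order the children of $\rho$ clockwise from the root corner. Cutting $\mathbb T$ along $\mathbf T$ gives infinite maps called *strips*. The *root strip* contains the root corner, and its *apex* is $\rho$. Every other strip lies between two consecutive siblings of $\mathbf T$, and its apex is their parent.

**Theorem 1** (Budzinski [1, Theorem 1]). *Let $h\in(0,\frac14]$.*

1. *The tree $\mathbf T$ is a Galton–Watson tree with offspring distribution $\mu(k)=m(1-m)^{k-1}$, $k\ge1$.*
2. *There are random infinite strips $S^0$ and $S^1$ such that, conditionally on $\mathbf T$, the strips are independent, the root strip has the law of $S^1$, and every other strip has the law of $S^0$.*

This is the main result of [1]. That paper applies it to the Poisson boundary and to the hyperbolic Brownian plane; we do not revisit those applications.

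### The previous proof and what is new

The only previous proof I know is the one in [1, §2]. It extends Krikun's skeleton decomposition to infinite reverse forests. It uses closed forms for the iterates of the offspring generating function of the skeleton and for its quasi-stationary measure. It constructs reverse Galton–Watson trees by a spine decomposition, using a result of Esty [7], and assembles them into a candidate forest. The candidate is matched with the true skeleton by summing over groupings and cyclic shifts of trees and checking a generating-function identity. Finally, a root transformation is undone.

What is new here is a proof that needs none of these steps. Besides the definition (1), it uses two earlier results, both also used in [1]: the enumeration of triangulations of a polygon and the finite skeleton bijection. No result of [1] is used. The strips need no separate construction, since $S^1$ is defined to be the root strip and $S^0$ is a reweighting of it. Their explicit laws then follow in a few lines (Section 5).

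Some of the ideas have precedents. Curien and Le Gall [5, §2.5] compare critical skeletons with independent Galton–Watson trees up to multiplicative constants. Ménard [11, §5] cuts hulls into slices along leftmost geodesics. The coding of a tree by the coalescence depths of consecutive leaves is the coalescent point process, and these depths are known to be independent for linear-fractional offspring laws [10].

## 2. The two inputs

### Enumeration

For a rooted triangulation $M$ of the $p$-gon with simple boundary, let $|M|_\circ$ be its number of inner vertices. A single edge counts as a triangulation of the $2$-gon. Put $w(p)=\sum_M\lambda^{|M|_\circ}$. Krikun's formula [9, (4)], in the parametrization of [2, §1.1], is
$$
\sum_{p\ge1}w(p)y^p=\frac\lambda2\Big((1-\alpha y)\sqrt{1-4h\alpha y}-1\Big)+\frac y2 .\tag{2}
$$

### The skeleton bijection

The following deterministic decomposition is due to Krikun [8]. See [5, §2.2] for the version with loops, and [6, §2.2] for the version for cones stated here.

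A *cone of height $n\ge1$* is a finite triangulated disc, bounded by a simple cycle, with a distinguished vertex $\rho$ and two properties. Every boundary vertex is at distance $n$ from $\rho$. Every boundary edge lies on a triangle, its *down triangle*, whose third vertex is at distance $n-1$ from $\rho$.

The *hull* $B_n$ is the union of the faces having a vertex of level less than $n$, together with the finite components of the complement. It is a cone of height $n$. We write $\partial_n$ for its boundary and set $\partial_0=\{\rho\}$. The region between $\partial_{k-1}$ and $\partial_k$ is the $k$-th *layer*. We orient $\partial_k$ clockwise and picture $\rho$ at the bottom, so that $\partial_k$ runs from left to right.

For $x\in\partial_k$, let $\varepsilon(x)$ be the leftmost edge joining $x$ to $\partial_{k-1}$. It is the right side of the down triangle of the edge of $\partial_k$ that ends at $x$. The edges $\varepsilon(x)$ cut the $k$-th layer into *cells*, one for each edge $e$ of $\partial_k$.

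The cell of $e$ consists of the down triangle of $e$ and, on its left, a triangulation $M_e$ of a $(c_e+2)$-gon. This polygon is bounded by two edges going down from the initial vertex of $e$ and by $c_e\ge0$ consecutive edges of $\partial_{k-1}$, called the *children* of $e$. In the first layer, $c_e=0$.

A *slice* $\tau$ is a finite plane tree in which each node $v$, with $c_v$ children, is decorated by a triangulation $M_v$ of the $(c_v+2)$-gon. Its *height* $H(\tau)\ge1$ is its number of generations. Put $\|\tau\|=\sum_v(1+|M_v|_\circ)$. Each boundary edge of a cone, together with its descendants, forms a slice.

**Skeleton bijection.** *Listing the slices clockwise is a bijection from cones of height $n$ and perimeter $q$ with a marked boundary edge onto sequences $(\tau_0,\dots,\tau_{q-1})$ of slices with maximal height $n$. The cone has $1+\sum_i\|\tau_i\|$ vertices.*

We identify a slice with the map formed by its cells. The cells of its last generation share their bottom vertex, the *apex* of the slice. For a slice or a strip, let $\deg\ge1$ be the number of corners of its triangles at the apex. A slice or strip is *marked* if one of these corners is distinguished.

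In a cone with a root corner at $\rho$, we start the list at the slice containing that corner. Rooted cones of height $n$ thus correspond bijectively to sequences
$$
(\tau_0,\dots,\tau_{q-1}),\qquad q\ge1,\quad \tau_0\text{ marked and of height }n,\quad H(\tau_i)\le n\ \text{ for } i\ge1.\tag{3}
$$

## 3. Reading the rays from a large hull

This section is deterministic. For $x\in\partial_n$, following the edges $\varepsilon(\cdot)$ downwards gives a geodesic $\gamma_x$, which we orient from $\rho$ to $x$. Let $G_n$ be the tree $\bigcup_{x\in\partial_n}\gamma_x$.

By induction on the layers, the slice of an edge $xx'$ of $\partial_n$ is the region between $\gamma_x$ and $\gamma_{x'}$, from that edge down to the apex. So *the slices of $B_n$ are the pieces obtained by cutting $B_n$ along $G_n$*. A slice of height $H$ has its apex at level $n-H$.

**Lemma 2.** *For $x\in\partial_n$, the path $\gamma_x$ is the unique leftmost geodesic from $\rho$ to $x$. The union $\mathbf T$ of the leftmost rays is a tree, and for each $r$ we have $G_n\cap B_r=\mathbf T\cap B_r$ for all large $n$.*

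*Proof.* A geodesic from $\rho$ to $\partial_n$ must meet $\partial_k$ for each $k\le n$, and can do so only at its $k$-th step. Its first $k$ edges therefore lie in the disc $B_k$. The same holds for a geodesic ray and every $k$.

Consider a lens formed by $\gamma_x$ and another geodesic $\gamma'$ from $\rho$ to $x$. Its top vertex $y$ belongs to some $\partial_k$. The lens lies in the disc $B_k$, hence so does its bounded side. Since $\gamma_x$ reaches $y$ by the leftmost edge from $\partial_{k-1}$, the bounded side is on the right of $\gamma_x$ and on the left of $\gamma'$. Thus $\gamma_x$ is leftmost and $\gamma'$ is not.

It follows that the leftmost rays are the infinite branches of the locally finite tree $G=\bigcup_nG_n$. The tree $G_n$ consists of the vertices of $G$ at level $n$ and their ancestors. So the finite trees $G_n\cap B_r$, $n\ge r$, decrease with $n$. By König's lemma, their intersection is $\mathbf T\cap B_r$. ∎

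For a slice or strip $\tau$ of height at least $k$, let $[\tau]_k$ be its lowest $k$ layers. We record it as the decorated forest formed by its cells, with the mark if there is one, and say that it has height $k$. These truncations range over a countable set, and a strip is determined by its truncations.

Fix $r\ge1$. Cut $B_r$ along $\mathbf T$ and list the pieces clockwise, starting with the marked piece containing the root corner. Call this finite sequence $X=X(r)$. Its entries are the strips with apex below level $r$, truncated at level $r$.

For $n>r$, define $X_n$ in the same way with $G_n$ in place of $\mathbf T$. By Lemma 2,
$$
X_n=X\quad\text{for all large }n.\tag{4}
$$
Call a slice *tall* if its height exceeds $n-r$. Then $X_n=\Phi(B_n)$, where $\Phi$ acts on a sequence (3) by keeping only the tall slices and removing the top $n-r$ layers of each.

Finally, the heights $(r,k_1,\dots,k_\ell)$ of the entries of $X$ encode the tree $\mathbf T_r=\mathbf T\cap B_r$. This tree has $\ell+1$ leaves, all at level $r$, and its $i$-th and $(i+1)$-th leaves have their last common ancestor at level $r-k_i$. This coding is a bijection between plane trees with all leaves at level $r$ and finite, possibly empty, sequences in $\{1,\dots,r\}$.

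The tree coded by $(k_1,\dots,k_\ell)$ has $r+\sum_i(k_i-1)$ vertices below level $r$. Their numbers of children $d_v$ satisfy $\sum_v(d_v-1)=\ell$. Hence a $\mu$-Galton–Watson tree agrees with this tree up to level $r$ with probability
$$
\prod_v m(1-m)^{d_v-1}=m^r\prod_{i=1}^{\ell}m^{k_i-1}(1-m).\tag{5}
$$

## 4. Proof of Theorem 1

### Step 1. A probability measure on slices

Put $\theta(c)=\lambda\alpha^{1-c}w(c+2)$ for $c\ge0$, and $g(x)=\sum_c\theta(c)x^c$. Take $y=x/\alpha$ in (2) and use $\lambda^2\alpha^3=1/h$. This shows that $x^2g(x)$ is the part of degree at least $2$ of the series $\frac1{2h}(1-x)\sqrt{1-4hx}$. Equivalently,
$$
\frac{1-g(x)}{1-x}=\frac{1-\sqrt{1-4hx}}{2hx^2}-\frac1x\qquad(0<x<1).
$$
The right side tends to $m$ as $x\uparrow1$. So $\theta$ is a probability distribution with mean $m\le1$. It has full support, and a $\theta$-Galton–Watson tree is almost surely finite.

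Decorate the nodes of this tree independently, giving $M_v$ probability $\lambda^{|M_v|_\circ}/w(c_v+2)$. Since $\sum_v(1-c_v)=1$, the resulting random slice has law
$$
\nu(\tau)=\prod_v\alpha^{1-c_v}\lambda^{1+|M_v|_\circ}=\alpha\,\lambda^{\|\tau\|}.
$$
Let $u_n=\nu(H>n)>0$. Then $u_{n+1}=1-g(1-u_n)$, so
$$
u_n\to0\qquad\text{and}\qquad u_{n+1}/u_n\to m.\tag{6}
$$

### Step 2. The hull is a biased sequence of independent slices

Let $t$ be a rooted cone of height $n$. If $t\subset\mathbb T$, then no face in the hole has a vertex of level less than $n$, whereas every down triangle along the boundary has one. So the events $\{t\subset\mathbb T\}$ and $\{B_n=t\}$ coincide. By (1), every sequence (3) satisfies
$$
\mathbb P\big(B_n=(\tau_0,\dots,\tau_{q-1})\big)=\frac{a(q)}{\alpha}\prod_{i=0}^{q-1}\nu(\tau_i),\tag{7}
$$
where the weight $\nu(\tau_0)$ ignores the mark.

Summing over $\tau_0$ with $q=1$ shows that the marked slices of height $n$ have finite total weight $z_n^*$. Let $\nu_n^*=\nu/z_n^*$ be the corresponding probability measure on marked slices of height $n$. For unmarked slices, put $\nu_n=\nu(\,\cdot\mid H=n)$.

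Take independent slices $\sigma_0\sim\nu_n^*$ and $\sigma_1,\sigma_2,\ldots\sim\nu$, and set
$$
N_j=\min\{i\ge1:H(\sigma_i)>j\},\qquad F_n=(\sigma_0,\dots,\sigma_{N_n-1}).
$$
Then $F_n$ equals a given sequence (3) with probability $(u_n/z_n^*)\prod_i\nu(\tau_i)$. Comparing with (7), we see that *the law of $B_n$ is the law of $F_n$ biased by $a(N_n)$.* The normalizing constant is
$$
A_n:=\mathbb E[a(N_n)]=\sum_{j\ge0}\binom{2j}{j}h^j(1-u_n)^j=(1-4h+4hu_n)^{-1/2}.
$$
For fixed $r$, we have
$$
A_{n-r}/A_n\to1.\tag{8}
$$
If $h<\frac14$, this holds because $u_n\to0$. If $h=\frac14$, it holds because $u_n/u_{n-r}\to m^r=1$.

### Step 3. The bias is invisible near the root

Fix $r$, take $n>r$, and put $Y_n=\Phi(F_n)$. The tall slices among $\sigma_1,\sigma_2,\dots$ form an i.i.d. sequence with law $\nu(\,\cdot\mid H>n-r)$. This sequence is independent of the position $N_{n-r}$ of its first term.

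To obtain $Y_n$, we take $\sigma_0$, followed by the terms of this sequence that precede the first one of height greater than $n$, and truncate. Hence $Y_n$ is independent of $N_{n-r}$. Since $a$ is increasing and $N_n\ge N_{n-r}$, every $s$ satisfies
$$
\mathbb P(X_n=s)=\frac{\mathbb E[a(N_n)\mathbf 1_{Y_n=s}]}{A_n}\ \ge\ \frac{\mathbb E[a(N_{n-r})\mathbf 1_{Y_n=s}]}{A_n}=\frac{A_{n-r}}{A_n}\,\mathbb P(Y_n=s).
$$
The total variation distance between the laws of $X_n$ and $Y_n$ is therefore at most $1-A_{n-r}/A_n$. By (4) and (8),
$$
\text{the law of }Y_n\text{ converges in total variation to the law of }X.\tag{9}
$$

The description of $Y_n$ also gives its law. Let $s=(s_0,\dots,s_\ell)$ have heights $(r,k_1,\dots,k_\ell)$, with $s_0$ marked and $1\le k_i\le r$. Put $n_i=n-r+k_i$. Then
$$
\mathbb P(Y_n=s)=\frac{u_n}{u_{n-r}}\;\nu_n^*\big([\cdot]_r=s_0\big)\prod_{i=1}^{\ell}\left(\frac{u_{n_i-1}-u_{n_i}}{u_{n-r}}\;\nu_{n_i}\big([\cdot]_{k_i}=s_i\big)\right).\tag{10}
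$$
The first factor is the probability that the $(\ell+1)$-th tall slice stops the sequence.

### Step 4. Passing to the limit

Define $S^1$ to be the root strip of $\mathbb T$, marked at the root corner. Define the law of $S^0$ by biasing that of $S^1$ by $1/\deg$ and forgetting the mark:
$$
\mathbb E[f(S^0)]=\frac{\mathbb E[f(S^1)/\deg S^1]}{\mathbb E[1/\deg S^1]}.\tag{11}
$$

Apply (9) with $r=k$ and keep only the first entry. This shows that the law of $[\cdot]_k$ under $\nu_n^*$ converges in total variation to the law of $[S^1]_k$, for every $k\ge1$.

A slice $\tau$ has $\deg\tau$ markings, so the operation (11) turns $\nu_n^*$ into $\nu_n$. Moreover, $1/\deg$ is a bounded positive function of $[\cdot]_k$. Hence the law of $[\cdot]_k$ under $\nu_n$ converges to the law of $[S^0]_k$.

Now let $n\to\infty$ in (10). By (6) and (9),
$$
\mathbb P(X=s)=\left(m^r\prod_{i=1}^{\ell}m^{k_i-1}(1-m)\right)\mathbb P\big([S^1]_r=s_0\big)\prod_{i=1}^{\ell}\mathbb P\big([S^0]_{k_i}=s_i\big).\tag{12}
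$$
Summing over all $s$ with given heights shows that the law of $\mathbf T_r$ is (5). Since $r$ is arbitrary, this proves part 1.

Formula (12) also says that, given $\mathbf T_r$, the entries of $X(r)$ are independent truncations of $S^1,S^0,\dots,S^0$. For $R\ge r$, the sequence $X(r)$ is obtained from $X(R)$ by deleting and truncating entries, in a way determined by $\mathbf T_R$. So (12) at radius $R$ shows that $X(r)$ has the same product law given $\mathbf T_R$.

The $\sigma$-fields $\sigma(\mathbf T_R)$ increase and generate $\sigma(\mathbf T)$. Therefore $X(r)$ has this product law given $\mathbf T$. This holds for every $r$, and strips are determined by their truncations, so part 2 follows. ∎

## 5. The laws of the strips

The proof of Theorem 1 is complete. We now show that it also yields the description of $S^0$ given in [1, §2.4]. Let $(Z_j)$ be the $\theta$-Galton–Watson process with $Z_0=1$.

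**Proposition 3.** *The limits $\pi(p)=\lim_j\mathbb P(Z_j=p)/\mathbb P(Z_j=1)$ exist for all $p\ge1$. For every sequence $s=(\tau_1,\dots,\tau_p)$ of slices with maximal height $k$,*
$$
\mathbb P\big([S^0]_k=s\big)=\frac{\pi(p)\,m^{1-k}}{\sum_{q\ge1}\pi(q)\theta(0)^q}\ \prod_{i=1}^p\nu(\tau_i).
$$
*The strip $S^1$ has the law of $S^0$ biased by $\deg$, marked at a uniform corner of its apex.*

*Proof.* Put $z_n=\nu(H=n)=u_{n-1}-u_n$. Step 4 and the branching property at generation $j$ give
$$
\mathbb P\big([S^0]_k=s\big)=\lim_{j\to\infty}\frac{\mathbb P(Z_j=p)}{z_{j+k}}\prod_{i=1}^p\nu(\tau_i).
$$
The case $k=1$ shows that $\kappa(p)=\lim_j\mathbb P(Z_j=p)/z_{j+1}$ exists and that $\sum_p\kappa(p)\theta(0)^p=1$. By (7), the first layer of $\mathbb T$ is a single cell with positive probability, so $\kappa(1)>0$. Thus $\pi(p)=\kappa(p)/\kappa(1)$.

Since $z_{n+1}=g(1-u_n)-g(1-u_{n-1})$, the mean value theorem gives $z_{n+1}/z_n\to m$. The formula follows.

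The last assertion is the inverse of (11). The mark is uniform because $\nu_n^*$ gives the same mass to all markings of a slice. ∎

**Remark (the root strip).** Given the undecorated forest of $S^0$, its decorations are independent, and those of the lowest layer are identically distributed. So the undecorated forest of $S^1$ is that of $S^0$ biased by the number of cells in the lowest layer, in agreement with [1, §2.6]. The bias by $\deg$ also affects the decoration of the cell containing the root corner. This bias is absent from the description of $S^1$ in [1, §2.4]. The difference does not affect the statement of Theorem 1.

**Remark (a consistency check).** Let $h<\frac14$. The total mass of (7) is $1$, so $z_n^*=\alpha u_n/A_n$. Also, $z_n/z_n^*$ is the mean of $1/\deg$ under $\nu_n^*$, which tends to $\mathbb E[1/\deg S^1]=1/\mathbb E[\deg S^0]$. Hence
$$
\mathbb E[\deg S^0]=\frac{\alpha m\sqrt{1-4h}}{1-m}.
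$$
Given that $\rho$ has $k$ children in $\mathbf T$, its degree in $\mathbb T$ is a sum of $k$ independent copies of $\deg S^0$, one of them size-biased. By symmetry, the mean of its inverse is $1/(k\,\mathbb E[\deg S^0])$. Summing against $\mu(k)$ gives
$$
\mathbb E\Big[\frac1{\deg_{\mathbb T}\rho}\Big]=\frac{\log(1/m)}{\alpha\sqrt{1-4h}}=\frac{h}{(1+8h)\sqrt{1-4h}}\,\log\frac{1+\sqrt{1-4h}}{1-\sqrt{1-4h}} .
$$
This agrees with the formula of Budzinski and Louf [3].

## References

1. T. Budzinski, *Infinite geodesics in hyperbolic random triangulations*, Ann. Inst. H. Poincaré Probab. Statist. 56 (2020). arXiv:1804.07711.
2. T. Budzinski, *The hyperbolic Brownian plane*, Probab. Theory Related Fields 171 (2018), 503–541. arXiv:1604.06622.
3. T. Budzinski and B. Louf, *Local limits of uniform triangulations in high genus*, Invent. Math. 223 (2021). arXiv:1902.00492.
4. N. Curien, *Planar stochastic hyperbolic triangulations*, Probab. Theory Related Fields 165 (2016), 509–540.
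5. N. Curien and J.-F. Le Gall, *First-passage percolation and local modifications of distances in random triangulations*, Ann. Sci. Éc. Norm. Supér. 52 (2019). arXiv:1511.04264.
6. N. Curien and L. Ménard, *The skeleton of the UIPT, seen from infinity*, Ann. H. Lebesgue 1 (2018), 87–125. arXiv:1803.05249.
7. W. Esty, *The reverse Galton–Watson process*, J. Appl. Probab. 12 (1975), 574–580.
8. M. Krikun, *A uniformly distributed infinite planar triangulation and a related branching process*, Zap. Nauchn. Sem. POMI 307 (2004), 141–174. arXiv:math/0311127.
9. M. Krikun, *Explicit enumeration of triangulations with multiple boundaries*, Electron. J. Combin. 14 (2007), Research Paper 61.
10. A. Lambert and L. Popovic, *The coalescent point process of branching trees*, Ann. Appl. Probab. 23 (2013). arXiv:1101.2241.
11. L. Ménard, *Volumes in the Uniform Infinite Planar Triangulation: from skeletons to generating functions*, Combin. Probab. Comput. 27 (2018), 946–973. arXiv:1604.00908.

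Section numbers refer to the arXiv versions.
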